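\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}

\title{Loading the die: a short proof of W\"astlund's theorem\\
on the independence number of a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W\"astlund showed that the independence number of a uniformly random tree on $n$ labelled vertices is distributed as the least $k$ such that $k$ throws of a fair $n$-sided die miss at most $k$ faces. We prove this by one short induction, using no earlier result on counting trees. The idea is to load the die. A degree count then lets us assume that some face is never thrown, and in that case the tree and the die satisfy the same recursion. The proof extends the theorem to the forest induced on any fixed set of vertices.
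\end{abstract}

\section{Introduction}

Write $\alpha(G)$ for the largest size of an independent vertex set in a graph $G$, and $G[S]$ for the subgraph induced on $S$.

\begin{theorem}[W\"astlund {\cite[Theorem 1]{W}}]\label{main}
Throw a fair $n$-sided die repeatedly, and let $\tau$ be the least $k$ such that the first $k$ throws show at least $n-k$ distinct faces. Then $\tau$ has the same distribution as $\alpha(T)$, where $T$ is a uniformly random tree on $n$ labelled vertices.
\end{theorem}

\paragraph{Previous work.}
Meir and Moon \cite{MM} computed the mean of $\alpha(T)$, and Pittel \cite{P} proved a central limit theorem. Banderier, Kuba and Panholzer \cite{BKP} and Bellin \cite{B} proved limit theorems for the wider class of simply generated trees.

The only earlier proof of Theorem~\ref{main} that I know of is W\"astlund's \cite[Sections 3--5]{W}. It has three stages.
\begin{enumerate}
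\item Root the tree, classify its vertices as $P$- or $N$-positions of a game, and use a matching to show that the $P$-positions form a maximum independent set.
\item Define a Pr\"ufer-type code, filled from both ends according to this classification, and prove it bijective by giving a decoding algorithm.
\item Show that $\alpha(T)$ can be read off the code, with separate arguments for the two types of root.
\end{enumerate}
That proof also gives a version with prescribed out-degrees. A second game and a second code give an analogue for the path cover number.

\paragraph{What is new.}
Section~\ref{proof} replaces the three stages by the deletion of a single leaf. There is no root, no classification of vertices, and no code to construct, invert or read. Cayley's formula is not assumed. What makes this possible is a stronger statement, Theorem~\ref{loaded}, which allows both a loaded die and an arbitrary induced subforest. The extension to induced subforests appears to be new.

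Section~\ref{more}, which is not needed for Theorem~\ref{main}, shows that the same argument gives W\"astlund's distributional results on prescribed degrees and path covers, each in a more general form.

\paragraph{Credit.}
Two classical ideas are used. One is that a monomial of degree less than $n$ in $n$ variables omits a variable. This is the basis of the inductive proof of Cayley's multinomial formula \cite{C} that is usually credited to R\'enyi \cite{R}, and the tree weights below come from that formula. The other is that a leaf belongs to some maximum independent set, as in the leaf removal of Karp and Sipser \cite{KS}. W\"astlund's code also rests on leaf removal, and unwinding our induction coefficient by coefficient would produce a code of the same kind. The proof never needs to do this.

\section{The proof}\label{proof}

Let $V$ be a set of size $n\ge2$ and let $p=(p_u)_{u\in V}$ be a probability vector. Let $X_1,X_2,\dots$ be independent throws of a die that shows $u$ with probability $p_u$. Give each tree $T$ with vertex set $V$ the weight
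\[
w(T)=\prod_{u\in V}p_u^{\deg_T(u)-1},\qquad\text{where }0^0=1.
\]

\begin{theorem}\label{loaded}
For every $S\subseteq V$ and every integer $k\ge0$,
\begin{equation}\label{id}
\sum_{T:\ \alpha(T[S])\le k}w(T)\;=\;\PP\bigl(\,|S\setminus\{X_1,\dots,X_k\}|\le k\,\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Call the two sides $L_V(S,k)$ and $R_V(S,k)$, and use induction on $n$. For $n=2$ the only tree is an edge, of weight $1$. Both sides are then $0$ if $k=0$ and $S\neq\emptyset$, and both are $1$ otherwise. Let $n\ge3$.

\medskip\noindent
\emph{Step 1: we may assume that $p_v=0$ for some $v$.}
The degrees of a tree sum to $2n-2$, so the left side is a homogeneous polynomial of degree $n-2$ in the $n$ variables $p_u$. The event on the right is determined by the first $n-2$ throws, since for $k\ge n-1$ it is certain. So the right side is also such a polynomial, namely the sum of $p_{u_1}\cdots p_{u_{n-2}}$ over the favourable sequences of throws.

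Suppose the two polynomials differ in the coefficient of some monomial. That monomial omits a variable $p_v$, so they still differ after setting $p_v=0$. Hence they differ at a point with $p_v=0$ and all other coordinates positive, and by homogeneity we can scale this point to a probability vector. It therefore suffices to prove \eqref{id} when some $p_v=0$.

\medskip\noindent
\emph{Step 2: delete $v$.}
Now $v$ is never thrown, so we have a die on $V'=V\setminus\{v\}$. Also, only trees in which $v$ is a leaf contribute to the left side. Such a tree $T$ consists of an arbitrary tree $T'$ on $V'$ and an edge from $v$ to an arbitrary $u\in V'$, and
\[
w(T)=p_u\,w(T').
\]

If $v\notin S$, then $T[S]=T'[S]$. As $\sum_u p_u=1$, deleting $v$ changes neither side of \eqref{id}, and the induction hypothesis applies.

If $v\in S$, both sides vanish for $k=0$, so let $k\ge1$. Put $S_u=S\setminus\{u,v\}$. Then
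\begin{align*}
\alpha(T[S])&=1+\alpha(T'[S_u])&&\text{if $v$ is attached to $u$},\\
|S\setminus\{X_1,\dots,X_k\}|&=1+|S_u\setminus\{X_2,\dots,X_k\}|&&\text{if $X_1=u$}.
\end{align*}
The first line holds because an independent set contains at most one of $u$ and $v$, while $v$ can be added to any independent subset of $S_u$. The second holds because $v$ is never thrown. Summing over $u$ and using the induction hypothesis gives
\[
L_V(S,k)=\sum_{u\in V'}p_u\,L_{V'}(S_u,k-1)=\sum_{u\in V'}p_u\,R_{V'}(S_u,k-1)=R_V(S,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=1$ both quantities equal $1$. For $n\ge2$ take all $p_u=1/n$. The weights $w(T)$ are then equal, and they sum to $1$ by \eqref{id} with $S=\emptyset$. So \eqref{id} with $S=V$ says that $\PP(\alpha(T)\le k)$ is the probability that $k$ throws miss at most $k$ faces. Once this event holds for some $k$, it holds for all larger $k$, so it is the event $\tau\le k$.
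\end{proof}

For example, take $n=4$, $S=V$ and $k=2$. The trees on the left of \eqref{id} are the twelve paths, two for each pair of inner vertices. Their total weight is $2\sum_{i<j}p_ip_j$, which is $\PP(X_1\ne X_2)$.

\section{Two complements}\label{more}

\subsection*{Prescribed degrees}

The case $S=V$ of the following is \cite[Proposition 9]{W}.

\begin{corollary}
Let $|V|=n\ge2$, let $S\subseteq V$, and let $(d_u)_{u\in V}$ be nonnegative integers with sum $n-1$. Let $T$ be uniform among the rooted trees on $V$ in which each $u$ has $d_u$ children. Shuffle a deck that has $d_u$ cards labelled $u$ for each $u$. Then $\alpha(T[S])$ is distributed as the least $k$ such that the first $k$ cards miss at most $k$ elements of $S$.
\end{corollary}

\begin{proof}
Both quantities are at most $n-1$, so fix $0\le k\le n-1$. Multiply the left side of \eqref{id} by $\sum_r p_r=1$. It becomes a sum over rooted trees, since the exponent of $p_u$ in $p_r\,w(T)$ is the number of children of $u$ when $T$ is rooted at $r$. Expand the right side as a sum over sequences of $n-1$ throws.

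We obtain two homogeneous polynomials of degree $n-1$. They agree on all probability vectors, so they are identical. Comparing coefficients of $\prod_u p_u^{d_u}$ shows that the rooted trees in question with $\alpha(T[S])\le k$ are as numerous as the arrangements of the deck whose first $k$ cards miss at most $k$ elements of $S$. The case $S=\emptyset$ shows that the total numbers of trees and arrangements also agree.
\end{proof}

\subsection*{Path covers and capacities}

For $b\colon V\to\{0,1,2,\dots\}$, let $\nu_b(T)$ be the largest size of an edge set of $T$ that has at most $b(u)$ edges at each vertex $u$. When $b\equiv1$ this is the matching number. When $b\equiv2$, the number $n-\nu_b(T)$ is the path cover number: the least number of vertex-disjoint paths that cover all vertices of $T$.

Put $b(u)$ chips on each face $u$ of the die. Each throw removes one chip from the face thrown, if that face has any. Stop at the first $k\ge0$ such that, after $k$ throws, at most $k+1$ faces have chips. Let $N_b$ be the number of chips removed.

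\begin{theorem}
With $V$, $p$ and $w$ as in Section~\ref{proof}, for every $b$ and every integer $j$,
\[
\sum_{T:\ \nu_b(T)=j}w(T)=\PP(N_b=j).
\]
\end{theorem}

The case $b\equiv2$ is the distributional form of \cite[Proposition 12]{W}. Other constant capacities are sketched in \cite[Section 8]{W}. Capacities that vary from vertex to vertex are mentioned in that paper but not treated.

\begin{proof}
Use induction on $n$. For $n=2$, both $\nu_b$ and $N_b$ equal $1$ if both capacities are positive, and $0$ otherwise.

Let $n\ge3$. The game lasts at most $n-1$ throws. After multiplying the left side by $\sum_u p_u=1$, both sides are therefore homogeneous polynomials of degree $n-1<n$. As in Step~1, we may assume that $p_v=0$. Write $T$ as $T'$ plus an edge $uv$, as in Step~2.

If $b(v)=0$, deleting $v$ changes neither side, and the induction hypothesis applies. If $v$ is the only face with chips, then $\nu_b=N_b=0$. So suppose that $v$ and some other face have chips; then at least one throw is made. Put $c_u=\min\{1,b(u)\}$, and let $b^u$ be the restriction of $b$ to $V'$ with its value at $u$ lowered by $c_u$.

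For the tree we have
\[
\nu_b(T)=c_u+\nu_{b^u}(T').
\]
Indeed, if $b(u)=0$, the edge $uv$ cannot be used. If $b(u)>0$, some optimal edge set contains $uv$: an optimal set without $uv$ must have an edge at $u$, and that edge can be exchanged for $uv$.

For the die, a first throw $X_1=u$ removes $c_u$ chips and leaves the chip counts $b^u$ on $V'$. Since $v$ keeps its chips, the game stops at the first $k\ge1$ at which at most $k$ faces of $V'$ have chips. This is the stopping rule of the game for $b^u$, played with the throws $X_2,X_3,\dots$. Hence, given $X_1=u$, the variable $N_b$ is distributed as $c_u+N_{b^u}$.

Summing over $u\in V'$ with weights $p_u$ and applying the induction hypothesis completes the proof.
\end{proof}

\end{document}
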